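\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\spanop}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hr}{hr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bc}{\mathbf c}

\title{Matrix hitting points with a sharp kernel bound for\\
noncommutative algebraic branching programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
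\begin{document}
\maketitle

\begin{abstract}
For every alphabet size $m$ and every $R>\sqrt m$, we construct in
deterministic polynomial time one tuple $T$ of $R\times R$ integer
matrices, with $O(\log R)$-bit entries, such that
\[
\dim\ker f(T)\le\lfloor\sqrt m\rfloor\,(S-1)
\]
for every $S$ and every nonzero polynomial $f$ computed by a noncommutative
algebraic branching program (ABP) with $S$ vertices in characteristic zero.
The coefficient $\lfloor\sqrt m\rfloor$ is the best possible for every $m$.
The inequality gives a hitting point of order
$\lfloor\sqrt m\rfloor(S-1)+1$, where earlier constructions had order
quadratic in $S$. For two and three variables it determines the least
possible order exactly: that order is $S$. For larger alphabets the order
is within a factor $\sqrt{2m/(m-1)}$ of the optimum. The same bounds hold in
characteristic $p>(2\lfloor\sqrt m\rfloor+1)R^2$, and smaller characteristics
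cost a logarithmic factor.

The matrices are quotients of $q$-difference operators that preserve the
polynomials of degree less than $R$. Kernel vectors of $f(T)$ give exact
polynomial solutions of a difference system, and a rigidity theorem bounds
their number. The construction can also be decoded. One query of order
$2\lfloor\sqrt m\rfloor(S-1)+2s+1$ yields an equivalent ABP in polynomially
many field operations, even if an arbitrary matrix of rank $s$ is added to
the answer.
\end{abstract}

\section{Introduction}
A nonzero univariate polynomial of degree $S-1$ has at most $S-1$ roots.
Equivalently, its value at a diagonal matrix with distinct entries has a
kernel of dimension at most $S-1$. This inequality gives an optimal identity
test, and it is the distance bound behind Reed--Solomon decoding. In several
noncommuting variables, the natural replacement for the parameter $S$ is the
number of vertices of an algebraic branching program (ABP). Explicit matrix
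tuples at which no small nonzero ABP vanishes were found recently
\cite{Lu,OAIzero,BLMSSS}. Their order is quadratic in $S$, whereas the
Cayley--Hamilton theorem excludes only orders below $S$.

We extend the root bound itself to ABPs, with the best possible coefficient.
For two or three variables the inequality is exactly the one for a single
variable, so the gap closes completely. As in the univariate case, the
inequality comes with a decoding algorithm. The main idea is to use operators
that preserve a finite-dimensional space of polynomials. No power series is
truncated, and every vector in the kernel of the answer contributes to the
argument.

\subsection{The hitting point}
Our model is that of \cite{FS13,Lu}. The edges of an ABP carry affine forms
in $x_1,\ldots,x_m$, its graph is acyclic but need not be layered, and it
computes the sum of the ordered label products over all paths from source to
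sink. A query is a tuple $T$ of square matrices, and the answer is $f(T)$.
The tuple is a \emph{hitting point} for $S$ vertices if $f(T)\ne0$ for every
nonzero $f$ computed with at most $S$ vertices. Throughout,
\[
a=\lfloor\sqrt m\rfloor .
\]

\begin{theorem}[Sharp kernel bound]\label{thm:main}
Let $m\ge1$ and $R>a$. A deterministic algorithm constructs, in time
polynomial in $R$, matrices $T_1,\ldots,T_m\in M_R(\Z)$ with entries in
$[0,(4a+2)R^2)$ such that
\begin{equation}\label{eq:main}
\dim\ker f(T_1,\ldots,T_m)\le a(S-1)
\end{equation}
for every $S$ and every nonzero $f$ computed by an ABP with at most $S$
vertices over a field of characteristic zero. For each prime
$p>(2a+1)R^2$, a tuple in $M_R(\F_p)^m$ with this property over all fields of
characteristic $p$ is constructed in time polynomial in $R$ and $\log p$.

In particular, for $S\ge2$ the tuple of order $R=a(S-1)+1$ is a hitting point
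for $S$ vertices. For every smaller prime $p$ there is an explicit hitting
point over $\F_p$ of order $kR$, where $k$ is least with $p^k>(2a+1)R^2$.
\end{theorem}

The tuple depends on $m$ and $R$, and one tuple satisfies \eqref{eq:main} for
all $S$ at once. The inequality is stronger than nonvanishing: any
$a(S-1)+1$ columns of the answer detect $f$, and taking $R\ge aS/\epsilon$
makes the rank of $f(T)$ at least $(1-\epsilon)R$.

Appendix~\ref{sec:lower} supplies lower bounds valid for every tuple. Together
with the theorem they give the following.

\begin{corollary}[Optimality]\label{cor:optimal}
Work over an algebraically closed field of any characteristic, let $S\ge2$,
and let $R^*(m,S)$ be the least order of a hitting point for $S$ vertices.
\begin{enumerate}
\item For every $m$ and $R>a$, no tuple of order $R$ satisfies
\eqref{eq:main} with a real coefficient smaller than $a$.
\item $R^*(m,S)=S$ for $m\le3$, and $R^*(m,2)=a+1$ for every $m$.
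\item For $m\ge4$,
$R^*(m,S)\le a(S-1)+1\le\sqrt{2m/(m-1)}\,R^*(m,S)$.
\end{enumerate}
\end{corollary}

For three variables there is no slack even in the number of entries. The
polynomials with $S$ vertices contain a family with $S^2$ parameters, and the
answer to our query has $S^2$ entries.

\subsection{From a kernel to a difference system}
Three steps lead to \eqref{eq:main}.

\paragraph{Operators that need no truncation.}
Let $\sigma$ send $y(z)$ to $y(qz)$. There is an $(a+1)^2$-dimensional space
of operators $\sum_{j\le a}b_j(z)\sigma^j$ preserving the polynomials of
degree less than $R$. Since $m<(a+1)^2$, it contains independent operators
$\ell_0,\ldots,\ell_m$. We put $T_i=\ell_0^{-1}\ell_i$. The polynomials
$g_1,\ldots,g_S$ computed at the vertices of an ABP then turn each vector $v$
into a solution $(g_j(T)v)_j$ of a difference system of order $a$.

\paragraph{Counting solutions by their states.}
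The state of such a solution consists of $a$ consecutive shifts of its $S$
components. If $v\in\ker f(T)$, then $a$ of these $aS$ coordinates vanish.
So the states of kernel vectors span at most $a(S-1)$ dimensions over the
field of rational functions. If the kernel is larger than that span, the
relations among the states are invariant under the shift. They also have
bounded degree, because the solutions are polynomials.

\paragraph{Rigidity from two fixed points.}
We choose $\ell_0$ with three singular points that are far apart under
multiplication by $q$. The transition matrix of the system is scalar at $0$
and at $\infty$. Comparing these two points shows that an invariant subspace
of bounded degree is constant, and then that it comes from a space of
polynomials closed under derivatives. A nonzero space of this kind contains
$1$. But $1$ annihilates no nonzero vector, which is the required
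contradiction.

\subsection{Reconstruction from one query}
Two distinct polynomials with $S$ vertices have answers at rank distance at
least $R-2a(S-1)$. The tuple therefore defines a rank-metric code whose
messages are ABPs. It can be decoded up to half of this distance.

\begin{theorem}[Reconstruction with rank errors]\label{thm:decode}
Let $S\ge2$, $s\ge0$, and $R>2a(S-1)+2s$. Let $\F$ be a field with a given
element of multiplicative order at least $(2a+1)R^3$. There is an explicit
tuple $T\in M_R(\F)^m$ satisfying \eqref{eq:main} with the following property.
Suppose $f$ is computed by an ABP over $\F$ with at most $S$ vertices. From
any matrix $Y$ with $\rank(Y-f(T))\le s$, a deterministic algorithm finds an
ABP for $f$ with at most $S$ vertices, using $R^{O(1)}$ field operations.
\end{theorem}

In characteristic zero the given element can be $2$. No tuple tolerates
$s\ge R/2$, since the answers for $0$ and $1$ are at distance $R$. The
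nonadaptive reconstruction in \cite{Lu} assumes exact answers and makes
$\Theta(m^5S^4)$ queries of order $\Theta(m^3S^2)$.
Theorem~\ref{thm:decode} is proved in Appendix~\ref{sec:decode}.

\subsection{Relation to previous work}
Nisan related ABP size to ranks of coefficient matrices \cite{Nisan}, Raz and
Shpilka gave a polynomial-time white-box test \cite{RS}, and Forbes and
Shpilka gave a quasipolynomial hitting set \cite{FS13}. Lu constructed an
integer hitting point of order $O(m^{3/2}S^2)$ in characteristic zero and in
large characteristic, and recorded the lower bound $R\ge S$ \cite{Lu}. In
characteristic zero, iterated integrals and a multiplicity estimate of Moura
give order $S+(m-1)\binom S2$ \cite{OAIzero}; Bhardwaj et al.\ obtained the
same construction for homogeneous ABPs \cite{BLMSSS}. A version with
multiplicative shifts gives order $O(m^3S^6)$ over every finite prime field
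\cite{OAIp}.

Two devices below come from these papers. We study an invariant subspace
through the lowest and highest coefficients of its primitive exterior vector,
as in Lu's rigidity lemma. We also use the classical argument about the ends
of a string of zeros, which appears in \cite{OAIp}. The comparison of $0$ and
$\infty$ is a form of the Fuchs relation, and the degree of a rational
subspace is Forney's \cite{Forney}.

Makar-Limanov showed that quotients of differential operators can generate a
free algebra \cite{ML}; Bell and Rogalski treat difference operators
\cite{BellR}. Operators preserving the polynomials of bounded degree are
called quasi-exactly solvable \cite{Turbiner}, and the nine-dimensional space
for $a=2$ is described by Wiegmann and Zabrodin \cite{WZ}. What is new here
is a rigidity theorem for quotients of such operators that allows every
direction in the space to serve as a variable. This is what makes the
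coefficient in \eqref{eq:main} exact.

The case $S=2$ of \eqref{eq:main} asks for a largest linear space of matrices
of bounded corank, for which constructions and decoders are known
\cite{Roth,FS12}. The first step of our decoder follows the Welch--Berlekamp
method for Gabidulin codes \cite{Loidreau,ALR}.

Sections~\ref{sec:construction}--\ref{sec:costs} prove
Theorem~\ref{thm:main}. Section~\ref{sec:limits} states what remains open.

\section{Difference operators on a fixed polynomial space}\label{sec:construction}
Fix $R>a$, an integer $\Lambda\ge R^2$, and an element $q$ of a field $\F$
whose multiplicative order is at least $(2a+1)\Lambda$, possibly infinite.
Theorem~\ref{thm:main} uses $\Lambda=R^2$ and Theorem~\ref{thm:decode} uses
$\Lambda=R^3$. Put
\begin{equation}\label{eq:parameters}
N=R-1,\qquad \nu=R-a,\qquad t=q^{-\nu},\qquad
\Delta=\Lambda-aR\ge R\nu .
\end{equation}
Let $K=\F(z)$ and write $y^\sigma(z)=y(qz)$. Let $\cO=K[\sigma]$ be the ring
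of difference operators, with $\sigma y=y^\sigma\sigma$, and let
$\cO_b=\sum_{j\le b}K\sigma^j$. The space of polynomials in $z$ of degree at
most $k$ is $\Pi_k$. Our matrices act on $\Pi_N$, which has dimension $R$.

\subsection{Symbols}
The operators
\[
D_0=1-q^{-k}\sigma,\qquad D_1=z^{-1}(1-\sigma)
\]
map $\Pi_k$ into $\Pi_{k-1}$. In a product acting on $\Pi_N$, each $D_0$ is
taken with the index $k$ of the space on which it acts. With this convention
$D_0$ and $D_1$ commute, since $(1-q^{1-k}\sigma)D_1=D_1(1-q^{-k}\sigma)$.
For $0\le b\le a$ and $p=\sum_{j\le b}p_j(z)\xi^j\in K[\xi]$, define
\[
\langle p\rangle_b=\sum_{j=0}^b p_j(z)\,D_0^jD_1^{b-j}\in\cO_b .
\]
On $\Pi_k$ we have $D_0-q^{-k}zD_1=1-q^{-k}$ and $D_0-zD_1=(1-q^{-k})\sigma$.
For $b<a$ and $t_b=q^{b-N}\ne1$, this gives
\begin{equation}\label{eq:euler}
(1-t_b)\langle p\rangle_b=\langle(\xi-t_bz)p\rangle_{b+1},\qquad
(1-t_b)\,\sigma\langle p\rangle_b=\langle(\xi-z)p^\sigma\rangle_{b+1}.
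\end{equation}
Here $\xi^\sigma=\xi$, and $t_{a-1}=t$. By induction, $p\mapsto\langle
p\rangle_b$ is onto $\cO_b$, so it is a $K$-linear bijection. We call $p$ the
\emph{symbol at level $b$}. By \eqref{eq:euler}, the symbol of the identity
at level $b$ is a homogeneous polynomial of degree $b$ in $(z,\xi)$.

Let $\cV\subset\F[z,\xi]$ consist of the polynomials of degree at most $a$ in
each variable. If $c\in\cV$, then $\langle c\rangle_a$ preserves $\Pi_N$,
because each $D_0^jD_1^{a-j}$ maps $\Pi_N$ into $\Pi_{N-a}$.

\subsection{The denominator and the tuple}
Put $\omega=q^\Lambda$ and $\omega'=q^{a\nu}\omega^{1-2a}$, and set
\[
A=(1-z)^{2a},\qquad B=(1-\omega z)^{2a-1}(1-\omega'z),\qquad
\Sigma=\{1,\,1/\omega,\,1/\omega'\}.
\]

\begin{lemma}[Separated singular points]\label{lem:string}
The three points of $\Sigma$ are distinct. Let $h\ne0$ be a polynomial of
degree at most $\Delta$. If $h^\sigma/h$ equals $1$ at zero and has no finite
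zero or pole outside $\Sigma$, then $h$ is constant.
\end{lemma}
\begin{proof}
The ratio of two of the listed points is $q^{\pm j}$, where $j$ is one of
$\Lambda$, $(2a-1)\Lambda-a\nu$, and $2a\Lambda-a\nu$. In each case $j>\Delta$
and $j+\Delta<(2a+1)\Lambda$. So the points are distinct, and no ratio of two
elements of $\Sigma$ equals $q^k$ with $1\le k\le\Delta$.

The value of $h^\sigma/h$ at zero is $q^{\ord_0h}$, so $h(0)\ne0$. If $h$ is
not constant, it has roots $\zeta,q\zeta,\ldots,q^{k-1}\zeta$ in
$\overline\F$, with $1\le k\le\Delta$, such that $\zeta/q$ and $q^k\zeta$ are
not roots. Then $h^\sigma/h$ has a zero at $\zeta/q$ and a pole at
$q^{k-1}\zeta$. These two elements of $\Sigma$ have ratio $q^k$, a
contradiction.
\end{proof}

\begin{lemma}[The denominator]\label{lem:denominator}
One can construct $c_0\in\cV$ such that
\begin{equation}\label{eq:boundary}
c_0(z,tz)=A(z),\qquad c_0(z,z)=B(z),
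\end{equation}
and $\ell_0=\langle c_0\rangle_a$ is invertible on $\Pi_N$.
\end{lemma}
\begin{proof}
Solve \eqref{eq:boundary} in each total degree $k$. In degree $0$ take $1$.
In degree $2a$ take $t^{-a}z^a\xi^a$; the leading coefficients of $A$ and $B$
are $1$ and $t^{-a}$. For $0<k<2a$, put $j=\max(0,k-a)$ and use the monomials
$z^{k-j}\xi^j$ and $z^{k-j-1}\xi^{j+1}$ of $\cV$. The two equations for their
coefficients have determinant $\pm t^j(1-t)\ne0$.

If $a=1$, then \eqref{eq:euler} and \eqref{eq:boundary} give
$\ell_0=z^{-1}(B-A\sigma)$. A nonzero $y\in\Pi_N$ in its kernel has
$y^\sigma/y=B/A$. By Lemma~\ref{lem:string} it is constant, which contradicts
$A\ne B$.

If $a\ge2$, then by \eqref{eq:euler} the symbol of $\sigma$ at level $a$ is
homogeneous of degree $a$ and divisible by $(\xi-z)(\xi-tz)$. Adding
$\kappa\sigma$ to the operator thus preserves \eqref{eq:boundary} and keeps
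its symbol in $\cV$. Since $\sigma$ is invertible on $\Pi_N$, at most $R$
values of $\kappa$ give a singular operator. Take the first of
$1,q,\ldots,q^R$ that does not.
\end{proof}

Let $c_1,\ldots,c_m$ be distinct nonconstant monomials of $\cV$. There are
enough of them because $m\le(a+1)^2-1$. The tuple is
\begin{equation}\label{eq:tuple}
\ell_i=\langle c_i\rangle_a,\qquad
T_i=\ell_0^{-1}\ell_i\quad\text{on }\Pi_N\qquad(1\le i\le m).
\end{equation}
We will need
\begin{equation}\label{eq:primitive}
Kc_0\cap\spanop_\F\{c_1,\ldots,c_m\}=0,\qquad Kc_0\cap\F[\xi]=0 .
\end{equation}
To see this, suppose $w\in K$ and $wc_0\in\cV$. By \eqref{eq:boundary}, $wA$
and $wB$ are polynomials of degree at most $2a$. As $A$ and $B$ are coprime of
degree $2a$, the factor $w$ is constant. Now \eqref{eq:primitive} follows,
since both $1$ and $z^a\xi^a$ occur in $c_0$.

\section{Rigidity for every nilpotent module}\label{sec:rigidity}
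In this section $\F$ is algebraically closed. A \emph{nilpotent module} is a
space $E$ with operators $\partial_1,\ldots,\partial_m$ and a basis
$e_1,\ldots,e_d$ such that $\partial_ie_j\in E_{j-1}$, where
$E_j=\spanop\{e_1,\ldots,e_j\}$. For $e\in E$ put
\[
\rho(e)=\ell_0\otimes e-\sum_{i=1}^m\ell_i\otimes\partial_ie\in\cO_a\otimes E,
\qquad
\bc(e)=c_0\,e-\sum_{i=1}^m c_i\,\partial_ie ,
\]
and extend both maps $K$-linearly to $K\otimes E$. Thus $\bc(e)$ is the symbol
of $\rho(e)$ at level $a$.

At that level, $\cO_{a-1}$ corresponds to the symbols divisible by $\xi-tz$.
At $\xi=tz$ the matrix of $\bc$ is triangular with diagonal $A$. So the
coefficients of $\sigma^a$ in $\rho(e_1),\ldots,\rho(e_d)$ are independent
over $K$, and
\begin{equation}\label{eq:division}
\cO_k\otimes E=(\cO_{a-1}\otimes E)\oplus
\bigoplus_{j=0}^{k-a}\bigoplus_{i=1}^dK\sigma^j\rho(e_i)\qquad(k\ge a-1).
\end{equation}
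Define the left $\cO$-module
\[
\cM(E)=(\cO\otimes E)/\cO\rho(E).
\]
By \eqref{eq:division} we may identify it with $\cO_{a-1}\otimes E$. Symbols
at level $a-1$ then identify it with $K^{ad}$, with coordinate basis
$\xi^je_i$, $0\le j<a$. A subspace $E'$ stable under all $\partial_i$ gives a
submodule $\cM(E')$, spanned by constant vectors, with quotient $\cM(E/E')$.

For a subspace $V\subseteq K^n$, the module $V\cap\F[z]^n$ is a direct summand
of $\F[z]^n$. The exterior product $\pi_V$ of a basis of it is a polynomial
vector without zeros, unique up to a constant factor. Put
$\deg V=\deg\pi_V$.

\begin{theorem}[Rigidity]\label{thm:rigidity}
Let $E$ be a nilpotent module. Every $\cO$-submodule $V\subseteq\cM(E)$ with
$\deg V\le\Delta$ equals $\cM(E')$ for a subspace $E'\subseteq E$ stable under
all $\partial_i$.
\end{theorem}

\subsection{Degrees and multipliers}
We use three standard properties of the degree \cite{Forney}.
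\begin{enumerate}
\item[(D1)] $\deg V$ is the least sum of degrees of a polynomial basis of $V$.
\item[(D2)] The annihilator $V^\perp$ has the same degree as $V$.
\item[(D3)] If $C$ is spanned by constant vectors, then $V\cap C$ and the
image of $V$ in $K^n/C$ have degree at most $\deg V$.
\end{enumerate}
For (D1), the exterior product of any polynomial basis is a polynomial
multiple of $\pi_V$. A basis of $V\cap\F[z]^n$ with least degree sum has
independent leading coefficients, since a dependence would lower one degree;
its degree sum is therefore $\deg\pi_V$. For (D2), the coordinates of
$\pi_{V^\perp}$ are those of $\pi_V$ up to order, signs, and a constant. For
(D3), extend a basis of $V\cap C\cap\F[z]^n$ to one of $V\cap\F[z]^n$. In
constant coordinates adapted to $C$, one component of $\pi_V$ is then the
tensor product of $\pi_{V\cap C}$ with a nonzero polynomial multiple of the
exterior vector of the image.

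By \eqref{eq:euler}, $\sigma$ acts on $\cM(E)=K^{ad}$ as
$p\mapsto\Gamma p^\sigma$, where the matrix $\Gamma$ is determined by
\begin{equation}\label{eq:gamma}
(\xi-z)p-(\xi-tz)\Gamma p\in\bc(K\otimes E).
\end{equation}

\begin{lemma}[The transition matrix]\label{lem:gamma}
We have $\det\Gamma=(B/A)^d$, $\Gamma(0)=I$, and $\Gamma(\infty)=q^\nu I$.
Every minor of $\Gamma$ lies in $A^{-d}\F[z]$, and every minor of
$\Gamma^{-1}$ lies in $B^{-d}\F[z]$.
\end{lemma}
\begin{proof}
For $\theta\in\{1,t\}$, let $X_\theta$ be the square polynomial matrix of the
map $(p,w)\mapsto(\xi-\theta z)p+\bc(w)$. With respect to the flag $(E_j)$ it
is block triangular, and each diagonal block is the Sylvester matrix of
$\xi-\theta z$ and $c_0$. So $\det X_\theta=\pm c_0(z,\theta z)^d$, with a
sign independent of $\theta$. By \eqref{eq:gamma},
\[
X_t^{-1}X_1=\begin{pmatrix}\Gamma&0\\ *&I\end{pmatrix}.
\]
This gives the determinant. Each minor of $X_\theta^{-1}$ is, up to sign, a
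minor of $X_\theta$ divided by $\det X_\theta$, so Cauchy--Binet gives the
claims about minors. At zero, $X_1$ and $X_t$ are equal and invertible.
Finally, divide the $p$-columns of $X_\theta$ by $z$ and its $w$-columns by
$z^a$. At infinity the result is $(p,w)\mapsto-\theta p+\bc_\infty(w)$, where
$\bc_\infty$ is the coefficient of $z^a$ in $\bc$. This map is invertible
because $\deg\det X_\theta=2ad$. Hence $\Gamma(\infty)=t^{-1}I$.
\end{proof}

An $\cO$-submodule $V$ of dimension $r$ over $K$ has a \emph{multiplier}
$\mu_V\in K^\times$, defined by
\begin{equation}\label{eq:multiplier}
\bigl(\textstyle\bigwedge^r\Gamma\bigr)\pi_V^\sigma=\mu_V\,\pi_V .
\end{equation}
Since $\pi_V$ has no zeros, Lemma~\ref{lem:gamma} shows that $\mu_V$ has no
finite zero or pole outside $\Sigma$. The constant and leading coefficients in
\eqref{eq:multiplier} give
\begin{equation}\label{eq:fuchs}
\mu_V(0)=1,\qquad \mu_V(\infty)=q^{r\nu+\deg V}.
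\end{equation}

\subsection{The one-dimensional module}
\begin{lemma}\label{lem:simple}
The only submodules of $\cM(\F)=\cO/\cO\ell_0$ of degree at most $\Delta$ are
$0$ and $\cM(\F)$.
\end{lemma}
\begin{proof}
Suppose $V$ is a submodule of dimension $r$, with $0<r<a$, and of degree
$\delta\le\Delta$. Choose $U\in\mathrm{GL}_a(\F[z])$ whose first $r$ columns
span $V$. Then
\[
U^{-1}\Gamma U^\sigma=\begin{pmatrix}\Gamma'&*\\0&\Gamma''\end{pmatrix}.
\]
The determinants $\mu'=\det\Gamma'=\mu_V$ and $\mu''=\det\Gamma''$ have
product $B/A$. They are minors of this matrix, and their reciprocals are
minors of its inverse. By Lemma~\ref{lem:gamma} and Cauchy--Binet, each is a
divisor of $B$ divided by a divisor of $A$. By \eqref{eq:fuchs}, both equal
$1$ at zero, and
\[
\mu'(\infty)=q^{r\nu+\delta},\qquad \mu''(\infty)=q^{(a-r)\nu-\delta}.
\]
Both exponents have absolute value less than $\Lambda$.

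Only one of $\mu',\mu''$ vanishes at the simple root $1/\omega'$ of $B$. The
other is therefore $\bigl((1-\omega z)/(1-z)\bigr)^j$ with $0\le j\le2a-1$,
and its value at infinity is $q^{j\Lambda}$. If $j\ge1$, this gives $q^k=1$
for some $0<k<2a\Lambda$, which is impossible. So $j=0$. Since
$r\nu+\delta>0$, we must have
\[
\mu''=1,\qquad \delta=(a-r)\nu .
\]

We now find a polynomial solution of $\ell_0$. The matrix $(\Gamma'')^{-1}$
has poles only at roots of $B$. It is also the adjugate of $\Gamma''$, so it
has poles only at roots of $A$. Hence it is polynomial. Consider the
$\F$-linear map $\tau(u)=u^\sigma\Gamma^{-1}$ on row vectors. The polynomial
rows in $V^\perp$ are the $(0,v)U^{-1}$ with $v$ polynomial, and $\tau$ sends
such a row to $(0,v^\sigma(\Gamma'')^{-1})U^{-1}$. It preserves degrees
because $\Gamma(\infty)$ is invertible.

By (D1) and (D2), $V^\perp$ contains a nonzero polynomial row of degree at
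most $\nu$. So $\tau$ has an eigenvector $u$ of degree at most $\nu$. The
lowest and highest coefficients show that its eigenvalue equals both
$q^{\ord_0u}$ and $q^{\deg u-\nu}$. The difference of these exponents is
$\ord_0u+(\nu-\deg u)\in[0,\nu]$, so it is zero. Thus $\ord_0u=0$ and the
eigenvalue is $1$.

The equation $u\Gamma=u^\sigma$ says that $u$ is a nonzero $\cO$-linear map
$\cO/\cO\ell_0\to K$. The image $y$ of the generator $1$ is nonzero and
satisfies $\ell_0y=0$. The coordinates of $1$ are polynomials of degree at
most $a-1$, so $y\in\Pi_{\nu+a-1}=\Pi_N$. This contradicts
Lemma~\ref{lem:denominator}.
\end{proof}

\subsection{From one dimension to all nilpotent modules}
\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Assume $V\ne0$. It suffices to find $e\ne0$ such that all $\partial_ie$ vanish
and $\cM(\F e)\subseteq V$. Indeed, by (D3) the image of $V$ in $\cM(E/\F e)$
has degree at most $\Delta$, and induction on $\dim E$ finishes the proof.

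\emph{A constant section.} Let $j$ be least with $V'=V\cap\cM(E_j)\ne0$. Then
$V'$ projects injectively into $\cM(E_j/E_{j-1})=\cM(\F)$. By (D3), $V'$ and
its image have degree at most $\Delta$. By Lemma~\ref{lem:simple}, the
projection is onto. Its $a$th exterior power sends $\pi_{V'}$ to a nonzero
polynomial $h$ of degree at most $\Delta$, and it turns \eqref{eq:multiplier}
into
\[
(B/A)\,h^\sigma=\mu_{V'}\,h .
\]
By Lemma~\ref{lem:string}, $h$ is constant. So $\mu_{V'}=B/A$, whose value at
infinity is $q^{a\nu}$. Now \eqref{eq:fuchs} gives $q^{\deg V'}=1$, and hence
$\deg V'=0$. The inverse of the projection is therefore an $\cO$-linear map
$\phi:\cM(\F)\to V'$ with a constant matrix. In particular, $\phi$ intertwines
the two transition matrices.

\emph{The section comes from one vector.} In the basis $(e_i)$, the last
nonzero coordinate of a nonzero element of $\bc(K\otimes E)$ lies in $Kc_0$.
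By \eqref{eq:primitive}, we have the following fact.
\begin{itemize}
\item[$(*)$] An element of $\bc(K\otimes E)$ is zero if all its coordinates
lie in $\F[\xi]$, or if all lie in $\spanop_\F\{c_1,\ldots,c_m\}$.
\end{itemize}
Let $v\in\F[\xi]$ have degree at most $a-2$. By \eqref{eq:gamma}, the
transition matrix of $\cM(\F)$ sends $(\xi-tz)v$ to $(\xi-z)v$. Applying
$\phi$, and then \eqref{eq:gamma} for $E$, shows that $\bc(K\otimes E)$
contains
\[
(\xi-z)\,\phi\bigl((\xi-tz)v\bigr)-(\xi-tz)\,\phi\bigl((\xi-z)v\bigr)
=(1-t)z\,\bigl(\xi\phi(v)-\phi(\xi v)\bigr).
\]
By $(*)$, $\phi(\xi v)=\xi\phi(v)$. Thus $\xi^{a-1}\phi(\xi^0)=\phi(\xi^{a-1})$
has degree less than $a$ in $\xi$, which forces $e=\phi(\xi^0)$ to lie in $E$.
So $\phi(p)=pe$ for all $p$. For $a=1$ this is immediate.

\emph{The vector is annihilated.} The map $\phi$ sends the class of $1$ to the
class of $1\otimes e$. Since $\ell_0$ annihilates the former,
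\eqref{eq:division} gives $\ell_0\otimes e\in\rho(K\otimes E)$. Subtracting
$\rho(e)$ and taking symbols, we get
$\sum_ic_i\,\partial_ie\in\bc(K\otimes E)$. This element is zero by $(*)$. The
monomials $c_i$ are independent over $\F$, so every $\partial_ie$ is zero.
\end{proof}

\section{From rigidity to the kernel of the answer}\label{sec:kernel}
The field $\F$ is again arbitrary, subject to containing $q$.

\subsection{The hidden derivative space}
Define the left derivatives of a noncommutative polynomial by
$g=g(0)+\sum_ix_i\,\partial_ig$. Let $W_f$ be the smallest space that contains
$f$ and is closed under all $\partial_i$. Its dimension $\hr(f)$ is the rank
of the Hankel matrix $([uv]f)_{u,v}$, indexed by pairs of words. A nonzero
finite-dimensional derivative-closed space contains $1$, as one sees by
differentiating along a longest word. Filtered by degree, it is a nilpotent
module. The next fact is standard \cite{Nisan,BR}.

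\begin{lemma}[Vertices and Hankel rank]\label{lem:hankel}
If $f$ has an ABP with at most $S$ vertices, then $\hr(f)\le S$. The converse
holds for $S\ge2$.
\end{lemma}
\begin{proof}
Let $g_u$ be the sum over the paths from the vertex $u$ to the sink. An edge
from $u$ to $v$ labeled $\gamma_0+\sum_i\gamma_ix_i$ contributes
$\gamma_0\partial_ig_v+\gamma_ig_v$ to $\partial_ig_u$. By induction in
reverse topological order, the span of the $g_u$ is derivative-closed.

Conversely, let $f$ be nonconstant. Choose a basis $1=g_1,\ldots,g_r=f$ of
$W_f$ compatible with the degree filtration. The identities
$g_j=g_j(0)g_1+\sum_ix_i\partial_ig_j$ express each $g_j$, $j>1$, through
earlier ones with affine left factors. They define an ABP on $r$ vertices. A
constant needs at most two vertices.
\end{proof}

\subsection{Independence of the shifted responses}
Let $W$ be derivative-closed of dimension $n+1\ge1$, and let $W^+$ consist of
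its elements with zero constant term. For a subspace $Z\subseteq\Pi_N$, define
the $\cO$-linear map
\[
\ev:\cO\otimes W\to\Hom_\F(Z,K),\qquad
\ev(Q\otimes g)=Q\circ g(T)|_Z .
\]
Its target has dimension $\dim Z$ over $K$. Since
$g(T)=g(0)I+\sum_i\ell_0^{-1}\ell_i\,(\partial_ig)(T)$, we have
\begin{equation}\label{eq:evrho}
\ev\rho(g)=g(0)\,\ell_0|_Z .
\end{equation}

\begin{proposition}\label{prop:independence}
For $k\ge a-1$, the space $H_k=\ev(\cO_k\otimes W)$ satisfies
\[
\dim_KH_k=\min\{\dim Z,\ an+k+1\}.
\]
If $\dim Z\ge an+k+1$, the kernel of $\ev$ on $\cO_k\otimes W$ is contained in
$\cO\rho(W^+)$.
\end{proposition}
\begin{proof}
These dimensions are unchanged by field extension, so assume that $\F$ is
algebraically closed. By \eqref{eq:division} and \eqref{eq:evrho},
$H_a=H_{a-1}+K\ell_0|_Z$. Also $H_{k+1}=H_k+\sigma H_k$. By induction, each
step from $k=a-1$ onward raises the dimension by at most one. If
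$H_{k+1}=H_k$, then $H_k$ contains every $\sigma^j|_Z$, because $1\in W$.
These maps span $\Hom_\F(Z,K)$, since the Vandermonde matrix
$(q^{ij})_{0\le i,j\le N}$ is invertible. So the dimension rises by exactly
one until it reaches $\dim Z$.

For the formula it remains to treat $k=a-1$. Suppose $\dim_KH_{a-1}<\dim Z$,
and let $V$ be the kernel of $\ev$ on $\cO_{a-1}\otimes W=\cM(W)$. We must
show that $V=0$.

As $H_a\ne H_{a-1}$, we have $\ell_0|_Z\notin H_{a-1}$. For $p\in V$, write
$\sigma p=p'+\rho(w)$ as in \eqref{eq:division}. Applying $\ev$ shows that
$\ev p'\in H_{a-1}\cap K\ell_0|_Z=0$. Hence $V$ is an $\cO$-submodule of
$\cM(W)$.

The annihilator $V^\perp$ has dimension $\dim_KH_{a-1}<R$. It is spanned by
the rows
\[
\bigl(D_0^jD_1^{a-1-j}g(T)v\bigr)_{j,g}\qquad(v\in Z),
\]
where $g$ runs through a basis of $W$. Their entries lie in $\Pi_\nu$. By
(D1), (D2), and \eqref{eq:parameters}, $\deg V\le R\nu\le\Delta$.
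Theorem~\ref{thm:rigidity} gives $V=\cM(W')$ with $W'$ derivative-closed. If
$W'\ne0$, then $1\in W'$, so the identity operator vanishes on $Z$. This
contradicts $\dim Z>0$. Thus $V=0$.

For the last assertion, the kernel has dimension
$(k+1)(n+1)-(an+k+1)=n(k+1-a)$. It contains $\sigma^j\rho(W^+)$ for
$0\le j\le k-a$. By \eqref{eq:division}, these span a space of that dimension.
\end{proof}

Now let $f\ne0$, and take $W=W_f$ and $Z=\ker f(T)$. Then $\ev$ annihilates
the $a$-dimensional space $\cO_{a-1}\otimes f$, so $\dim_KH_{a-1}\le an$. The
proposition says that this dimension is $\min\{\dim Z,\,a(n+1)\}$. Therefore
\begin{equation}\label{eq:kernel}
\dim\ker f(T)\le a\bigl(\hr(f)-1\bigr).
\end{equation}
With Lemma~\ref{lem:hankel}, this proves \eqref{eq:main} for the tuple
\eqref{eq:tuple}, over every field containing $q$.

\section{Characteristic and construction costs}\label{sec:costs}
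We finish the proof of Theorem~\ref{thm:main}. Take $\Lambda=R^2$ and put
$L=(2a+1)R^2$. Note that $m<R^2$. The matrices of the $\ell_i$ are read from
\[
D_0^jD_1^{a-j}z^k
=\prod_{i=0}^{j-1}(1-q^{k+i-N})\prod_{i=0}^{a-j-1}(1-q^{k-i})\;z^{k-a+j}.
\]
Given $q$, the construction then needs at most $R+1$ invertibility tests, one
inversion, and $m$ matrix products.

\paragraph{Large characteristic.}
A finite field with more than $L$ elements has an element of order at least
$L$, and fewer than $L^2$ of its elements have smaller order. So $q$ is found
by testing at most $L^2$ nonzero elements. This proves the assertion for
$p>L$.

\paragraph{Characteristic zero.}
Find a prime $p$ with $L<p\le2L$, construct the tuple $\overline T$ over
$\F_p$, and lift its entries to integers in $[0,p)$. Call the result $T$. Let
$f\ne0$ have coefficients in a field of characteristic zero. By Chevalley's
extension theorem, the $p$-adic valuation extends to that field. Divide $f$ by
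a coefficient of least valuation. Its reduction $\overline f$ is then a
nonzero polynomial over a field of characteristic $p$. Reduction cannot
increase the rank of a matrix. Applying this to $f(T)$ and to the Hankel
matrix, and using \eqref{eq:kernel}, we obtain
\[
\dim\ker f(T)\le\dim\ker\overline f(\overline T)
\le a(\hr(\overline f)-1)\le a(\hr(f)-1).
\]

\paragraph{Small characteristic.}
Let $p\le L$ and let $k$ be least with $p^k>L$. Then $p^k\le L^2$, so
$\F_{p^k}$ can be found by exhaustive search. Construct $T$ over it, and
replace each entry by its $k\times k$ multiplication matrix over $\F_p$. Over
any field containing $\F_{p^k}$, the new tuple is similar to the direct sum of
the $k$ Frobenius conjugates of $T$. One summand is $T$, so the new tuple is a
hitting point whenever $T$ is. This completes the proof.\qed

\section{Boundaries of the result}\label{sec:limits}
The coefficient in \eqref{eq:main} is settled for every alphabet, but we have
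not determined $R^*(m,S)$ for all $S$ when $m\ge4$. The natural candidate is
the lower bound $\bigl\lceil\sqrt{S+(m-1)\binom S2}\,\bigr\rceil$ of
Appendix~\ref{sec:lower}. Our order exceeds it by a factor of at most
$\sqrt{8/3}$. Exact optimality concerns algebraically closed coefficient
fields, and we make no such claim for queries over a small finite field.

Unlike the tuple of \cite{Lu}, ours depends on the characteristic and need not
be triangular. For three variables triangularity has to be given up: the
dimension count in Appendix~\ref{sec:lower} shows that a triangular hitting
point needs $R(R+1)/2\ge S^2$, and hence $R>S$.

Theorem~\ref{thm:decode} counts field operations. This gives polynomial time
over finite fields. We do not claim a bit bound for the decoder over
$\mathbb Q$.

\appendix
\section{Lower bounds for every tuple}\label{sec:lower}
\begin{proposition}\label{prop:lower}
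Let $\F$ be algebraically closed, $S\ge2$, and $\Theta=S+(m-1)\binom S2$. Let
$T\in M_R(\F)^m$ and $1\le b\le R$. If $b<S$ or $b^2<\Theta$, then some
nonzero $f$ with at most $S$ vertices has $\dim\ker f(T)\ge b$.
\end{proposition}
\begin{proof}
If $b<S$, take $f=\chi(x_1)$, where $\chi$ is the characteristic polynomial of
$T_1$ on a $b$-dimensional invariant subspace. Then $\hr(f)=b+1\le S$. For
$b=R$ this is the lower bound of \cite{Lu}.

For the other case, let $\mathcal P$ be the set of polynomials of degree less
than $S$ and Hankel rank at most $S$. It is a closed cone, cut out by minors.
To see that $\dim\mathcal P\ge\Theta$, put $g_1=1$,
\[
g_{j+1}=x_1g_j+\sum_{i=2}^m\sum_{k=1}^j\gamma_{ijk}\,x_ig_k\quad(1\le j<S),
\qquad f=\sum_{j=1}^Su_jg_j,\quad u_S\ne0 .
\]
Then $W_f$ is the span of the $g_j$. Each $g_j$ is the unique element of $W_f$
that becomes $x_1^{j-1}$ when the other variables are set to zero. So $f$
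determines all $\Theta$ parameters.

The matrices with kernel dimension at least $b$ form an irreducible variety of
codimension $b^2$ in $M_R(\F)$. Take its preimage under $f\mapsto f(T)$ in a
component of $\mathcal P$ of largest dimension. The preimage contains $0$, so
by the dimension theorem it has dimension at least $\Theta-b^2>0$. It
therefore contains a nonzero polynomial, to which Lemma~\ref{lem:hankel}
applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
An algebraically closed field has elements of arbitrarily large order, so
\eqref{eq:kernel} gives $R^*\le a(S-1)+1$. The proposition with $b=R$ gives
$R^*\ge\max\{S,\sqrt\Theta\}$. For $S=2$ we have $\Theta=m+1>a^2$. This proves
part (1), by taking $b=a$, and the second assertion of part (2). The first
assertion follows from $a=1$. For part (3), put $n=S-1$. Then
\[
\frac{2m}{m-1}\,\Theta\ge2(n+1)+a^2n(n+1)\ge(an+1)^2 .\qedhere
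\]
\end{proof}

\section{Reconstruction from one corrupted answer}\label{sec:decode}
We prove Theorem~\ref{thm:decode}, using the tuple \eqref{eq:tuple} with
$\Lambda=R^3$. Put $n=S-1$ and $k=an+s$, so that $R>2k$. Let $W=W_f+\F$, which
has dimension at most $n+1$, and let $Z=\ker(Y-f(T))$. The spaces $W$ and $Z$
occur only in the proof.

\subsection{Finding a denominator}
Consider the $2k+2$ maps $\sigma^jY$ and $\sigma^j$, $0\le j\le k$, from
$\Pi_N$ to $K$. By Proposition~\ref{prop:independence}, the maps $\sigma^jf(T)$
and $\sigma^j$ span at most $an+k+1$ dimensions over $K$. The maps
$\sigma^j(Y-f(T))$ vanish on $Z$, so they span at most $s$ dimensions. The
total is at most $2k+1$. Hence there are $Q,P\in\cO_k$, not both zero, with
\[
Q\circ Y=P\quad\text{on }\Pi_N .
\]
Here $Q\ne0$, because $1,\sigma,\ldots,\sigma^k$ are independent on $\Pi_N$. By
Cramer's rule their coefficients can be taken to be polynomials of degree at
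most $(2k+1)N$. The algorithm finds such a pair by linear algebra over $\F$.

On $Z$ we have $\ev(Q\otimes f-P\otimes1)=0$, and $\dim Z\ge R-s\ge an+k+1$.
By Proposition~\ref{prop:independence}, $Q\otimes f-P\otimes1\in\cO\rho(W^+)$.
Let $E$ be the nilpotent module of all polynomials of degree at most $n$,
modulo constants, and write $[g]$ for the class of $1\otimes g$ in $\cM(E)$.
This membership and \eqref{eq:evrho} give
\begin{equation}\label{eq:key}
Q\circ f(T)=P\quad\text{on all of }\Pi_N,\qquad Q[f]=0\quad\text{in }\cM(E).
\end{equation}

\subsection{A small space of candidates}
Let $\cU$ be the space of polynomials $g$ of degree at most $n$ with $Q[g]=0$.
It depends only on $Q$, and it contains $f$ and the constants. Right
derivatives are defined by $g=g(0)+\sum_i(\partial'_ig)\,x_i$.

\begin{lemma}\label{lem:candidates}
The space $\cU$ is closed under right derivatives, and $\dim\cU\le1+mk/a$. The
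polynomial $f$ is the only $g\in\cU$ with $Q\circ g(T)=P$.
\end{lemma}
\begin{proof}
Right derivatives annihilate constants and commute with left derivatives. They
therefore induce $\cO$-linear endomorphisms of $\cM(E)$, and so preserve $\cU$.

For the other claims we may assume that $\F$ is algebraically closed. Let
$g_1,\ldots,g_u$ be a basis of the elements of $\cU$ with zero constant term,
and put $\mathbf g=(g_1,\ldots,g_u)\in E^u$. Since $Q[\mathbf g]=0$, division
by $Q$ shows that the submodule $V=\cO[\mathbf g]$ of $\cM(E^u)$ is spanned
over $K$ by the $\sigma^j[\mathbf g]$ with $j<k$.

We bound its degree. Every product of $n$ derivatives vanishes on $E^u$, so
$A^n$ times the inverse of $\bc|_{\xi=tz}$ is a polynomial matrix. Solving
\eqref{eq:gamma} by first setting $\xi=tz$ shows that $A^n\Gamma$ is
polynomial. Its degree is $2an$, as $\Gamma(\infty)=q^\nu I$. Thus for $j<k$
the vector $\sigma^j[\mathbf g]$ is proportional to a polynomial vector of
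degree at most $a-1+2anj\le2k^2$. By (D1),
\[
\deg V\le2k^3<R^3/4\le\Delta .
\]
Theorem~\ref{thm:rigidity} gives $V=\cM(E')$, where $E'\subseteq E^u$ is
derivative-closed, contains $\mathbf g$, and has dimension at most $k/a$.

The coefficient vectors of $\mathbf g$ at nonempty words span $\F^u$, since
the $g_j$ are independent. Each is the coefficient of some letter $x_i$ in an
element of $E'$. Hence $u\le mk/a$. Taking a linear combination of the
coordinates of $E'$ also shows that $\hr(g)\le1+k/a$ for every $g\in\cU$.

By \eqref{eq:key}, it remains to show that $g\in\cU$ and $Q\circ g(T)=0$ imply
$g=0$. The nonzero operator $Q\in\cO_k$ vanishes on the image of $g(T)$.
Proposition~\ref{prop:independence}, with the constants as the
derivative-closed space, bounds the dimension of that image by $k$. So
$\dim\ker g(T)\ge R-k>k\ge a(\hr(g)-1)$, and \eqref{eq:kernel} forces $g=0$.
\end{proof}

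\subsection{Computing the candidates and the program}
Let $\cU_j$ consist of the elements of $\cU$ of degree at most $j$. We store a
basis of $\cU_j$ by its constant terms and the matrices of the right
derivatives, so that no monomials are listed. Start with $\cU_0=\F$. By
Lemma~\ref{lem:candidates}, for $j<n$,
\[
\cU_{j+1}=\{g\in\cU':Q[g]=0\},\qquad\text{where}\quad
\cU'=\F\oplus\bigoplus_{i=1}^m\cU_jx_i .
\]
The space $\cU'$ is closed under right derivatives, with known matrices, and
has dimension $u'=R^{O(1)}$. These matrices give one linear representation of
dimension $u'$ for all its elements. So their iterated left derivatives span a
space $W'$ of dimension at most $(u')^2$. A basis of $W'$ and the matrices of
the $\partial_i$ are computed in polynomially many field operations by
Sch\"utzenberger's minimization of linear representations
\cite[Chapter~2]{BR}.

The condition $Q[g]=0$ can now be tested in the submodule $\cM(W'/\F)$ of
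$\cM(E)$, whose transition matrix is given by \eqref{eq:gamma}. After clearing
denominators, all coordinates are polynomials in $z$ of degree $R^{O(1)}$. The
condition is thus a linear system of polynomial size over $\F$, and its
solution is $\cU_{j+1}$.

After $n$ rounds we have $\cU$. Evaluate a basis at $T$, using the right
derivative identities in order of degree, and solve the linear system
$Q\circ g(T)=P$. By Lemma~\ref{lem:candidates}, its unique solution is $f$.
Finally compute $W_f$. Its elements of degree at most $j$ are those whose
derivatives all have degree less than $j$, so linear algebra gives the degree
filtration. Lemma~\ref{lem:hankel} then gives an ABP with at most $S$
vertices.\qed

\end{document}
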